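# Andrews–Gordon type series for all standard modules of $A_2^{(2)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takigiku and Tsuchioka found Andrews–Gordon type series for the principal characters of the level 5 and 7 standard modules of $A_2^{(2)}$. We give explicit series of this type for every standard module of every positive level, all satisfying their non-degeneracy condition. The same identity covers every level 2 standard module of $A^{(2)}_{2l-1}$. For every odd level $2k+1\ge3$ we also give a sign-free, positive definite $(k+1)$-fold sum for each module. Finally, we show that non-degeneracy and absence of signs can be achieved together for every module of level at least 2.

## 1. Introduction

Throughout, $0<q<1$. We use the standard $q$-Pochhammer symbols and write $(x)_n=(x;q)_n$. The quintuple product is

$$
Q(X,Z)=(X,Z,X/Z;X)_\infty\,(XZ^2,X/Z^2;X^2)_\infty=\sum_{j\in\mathbb Z}X^{j(3j+1)/2}\,(Z^{-3j}-Z^{3j+1}).
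$$

The level $\ell$ standard modules of $A_2^{(2)}$ have highest weights $(\ell-2s)\Lambda_0+s\Lambda_1$ with $0\le s\le \ell/2$. Their principal characters are (see [KR])

$$
\chi_{\ell,s}=\frac{Q(q^{\ell+3},q^{s+1})}{(q)_\infty}.
$$

Following [TT1], an *Andrews–Gordon type series* (AG series) is a sum

$$
\sum_{n_1,\dots,n_m\ge0}\frac{(-1)^{\sum\epsilon_in_i}\;q^{\sum a_{ii}\binom{n_i}2+\sum_{i<j}a_{ij}n_in_j+\sum B_in_i}}{(q^{C_1};q^{C_1})_{n_1}\cdots(q^{C_m};q^{C_m})_{n_m}}\tag{1}
$$

with integer parameters and $C_i\ge1$. Thus the exponent of $q$ may be any integer-valued quadratic polynomial without constant term. We call (1) *strict* if $a_{ij}>0$ for all $i\le j$; this is the non-degeneracy condition proposed in [TT1]. We call it *sign-free* if all $\epsilon_i=0$.

### 1.1. Previous results

* AG series for $A_2^{(2)}$ are classical at level 2. They are known at level 3 [Ku, TT1], at level 4 [TT2] (see also [BKRS]), and at levels 5 and 7 [TT1]. Four of the six series in the main theorems of [TT1] have signs.
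* Kanade and Russell [KR] gave Bailey-lattice multisums for all $\chi_{\ell,s}$. These are not of the form (1). They contain factors such as $(q)_{2j}$, $(-q)_j$ and $(-1;q^3)_j$, and for some modules they use backward Bailey moves, which produce signs and negative squares in the exponent.
* For $\ell$ prime to 6, $\chi_{\ell,s}$ is a character of a Virasoro minimal model $M(3,p)$. Fermionic formulas with parity restrictions are known for these; see [We, JM] and the references there.
* For level 2 of $A^{(2)}_{2l-1}$, $l\ge 3$, the highest weights up to symmetry are $\Lambda'_b=(\delta_{b,0}+\delta_{b,1})\Lambda_0+\Lambda_b$ with $0\le b\le l$. Takigiku and Tsuchioka [TT3] and Wang [Wa] recently proved families of AG series in arbitrary rank. These families require $b\ge\lfloor (l+1)/3\rfloor$. Wang also settled the $A_{13}^{(2)}$ conjectures of [TT1].

### 1.2. New results

Fix integers $K=3n+e\ge3$, with $e\in\{0,1,2\}$, and $0\le b<K$. Put

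$$
h=\max(n-b,0),\qquad t=\max(b-n,0),\qquad h'=\min(h,n-1).
$$

We sum over non-negative integers $u$, $v$ (omitted if $e=1$), $m_1,\dots,m_{2n-1}$, and $y_j,z_j$ for $1\le j\le h'$. Put $L_0=u$ and define $L_1$ and $W$ as follows.

| | $e=0$ | $e=1$ | $e=2$ |
|---|---|---|---|
| $L_1$ | $u+3v$ | $u$ | $u+2v$ |
| $W$ | $\dfrac{(-1)^uq^{\binom u2}}{(q)_u(q^3;q^3)_v}$ | $\dfrac{(-1)^u}{(q)_u}$ | $\dfrac{(-1)^uq^{\binom u2}}{(q)_u(q)_v}$ |

For $1\le i<2n$ put

$$
L_{i+1}=L_i+2m_i+\begin{cases}y_j+z_j&\text{if } i=2j \text{ with } j\le h',\\0&\text{otherwise.}\end{cases}
$$

Let $R=\sum_{j=1}^hL_{2j}+\sum_{i=1}^tL_{i+1-e}$. For $\sigma=\pm1$ define

$$
F^\sigma_{K,b}(q)=\sum \sigma^{L_{2n}}\,W\,\frac{q^{(L_1^2+\dots+L_{2n}^2)/4+R/2}}{(q)_{m_1}\cdots(q)_{m_{2n-1}}}\prod_{j=1}^{h'}\frac{(-1)^{y_j}q^{\binom{y_j}2+z_j}}{(q)_{y_j}(q)_{z_j}}.
$$

**Theorem 1.** *We have*

$$
F^\sigma_{K,b}(q)=\frac{Q(q^K,\sigma q^{b/2})}{(q)_\infty}\quad(1\le b<K),\qquad F^-_{K,0}(q)=\frac{(q^K;q^K)_\infty}{(q)_\infty}.
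$$

*In particular:*

1. *For all $\ell\ge1$ and $0\le s\le\ell/2$, we have $\chi_{\ell,s}=F^+_{\ell+3,\,2s+2}(q)$. This is a strict AG series with all $C_i\in\{1,3\}$.*
2. *For all $l\ge3$ and $0\le b\le l$, the principal character of the $A^{(2)}_{2l-1}$-module of highest weight $\Lambda'_b$ is the strict AG series $F^-_{l+1,b}(q^2)$.*

When $3\nmid K$ and $b\ge n$, the case $\sigma=-1$ is [TT3, Theorem 1.2], and sums of this shape occur in the $M(3,p)$ literature [By, JM]. The main new point is the range $b<n$. Together with the case $3\mid K$, it allows us to reach every module.

For the second theorem let $p=q^3$, $k\ge1$ and $0\le s\le k$. Put $N_i=n_i+\dots+n_k-v$ and

$$
\Phi=3\sum_{i=1}^kN_i^2+3n_kv-2\sum_{i=1}^sN_i+\sum_{i=s+1}^kN_i.
$$

**Theorem 2.** *We have*

$$
\chi_{2k+1,s}=\sum_{n_1,\dots,n_k,v\ge0}\frac{q^{\Phi}}{(p;p)_{n_1}\cdots(p;p)_{n_k}(p;p)_v},\tag{2}
$$

$$
\frac{\chi_{2k,s}}{(q,q^5;q^6)_\infty}=\sum_{n_1,\dots,n_k,v,m\ge0}\frac{q^{\Phi+3\binom m2+(3N_k+2)m}}{(p;p)_{n_1}\cdots(p;p)_{n_k}(p;p)_v(p;p)_m}.\tag{3}
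$$

*Both are sign-free AG series. Their quadratic parts are positive definite and independent of $s$.*

For example, (2) gives all three level 5 characters as sign-free triple sums with one quadratic form. It gives all four level 7 characters as quadruple sums in the same way. The left side of (3) is the principally specialized character of the whole module, rather than of its vacuum space.

The series in Theorem 1 have signs, and those in Theorem 2 have some negative $a_{ij}$. Both defects can be removed at once.

**Theorem 3.** *For all $\ell\ge2$ and $0\le s\le\ell/2$, the character $\chi_{\ell,s}$ equals an AG series that is both strict and sign-free.*

The remaining character is $\chi_{1,0}=1$. The series in Theorem 3 come from a terminating algorithm, not a closed formula. They may have many variables, and at even levels their bases grow with $\ell$. We do not claim partition-theoretic interpretations for any of our series.

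### 1.3. Sources of the methods

The proof of Theorem 1 is a generating-function form of the Bailey chain and lattice [An, AAB]. Encoding a linear factor by extra summation variables is a device used in [TT1].

Theorem 2 was suggested by two known facts. The odd-level products are $(1,2)$-specialized characters of $A_1^{(1)}$ [MP], and those characters have semi-infinite fermionic formulas [LP, FS]. Our proof uses a bilateral Bailey lattice (compare [DJK]) and treats both parities of the level together.

Theorem 3 uses the linking operation of [EKL], for which we prove a termination lemma.

### 1.4. Standard identities

We use Euler's identities

$$
\frac1{(x)_\infty}=\sum_{i\ge0}\frac{x^i}{(q)_i},\qquad (x)_\infty=\sum_{i\ge0}\frac{(-x)^iq^{\binom i2}}{(q)_i}.
$$

We also use a limiting case of the $q$-Chu–Vandermonde sum [GR], and the Durfee rectangle identity:

$$
\frac1{(q)_i(q)_j}=\sum_{c=0}^{\min(i,j)}\frac{q^{(i-c)(j-c)}}{(q)_{i-c}(q)_{j-c}(q)_c},\tag{4}
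$$

$$
\frac1{(q)_\infty}=\sum_{\substack{i,j\ge0\\ i-j=d}}\frac{q^{ij}}{(q)_i(q)_j}\qquad(d\in\mathbb Z).\tag{5}
$$

## 2. Proof of Theorem 1

Let $\varepsilon(d)=1,0,-1$ for $d\equiv0,1,2\pmod 3$, respectively. For real $K$ and $b$ define

$$
f_{K,b}(d)=\varepsilon(d)\,q^{Kd(d+1)/6-bd/2},\qquad B_{K,b}(x)=\sum_{i,j\ge0}\frac{f_{K,b}(i-j)\,x^{i+j}}{(q)_i(q)_j}.
$$

This is a formal power series in $x$ with constant term 1. Define linear operators on such series by

$$
Gx^L=q^{L^2/4}x^L,\qquad Sx^L=q^{L/2}x^L,\qquad E=\text{multiplication by }1/(x^2)_\infty.
$$

**Lemma 4.**

* (a) $EGB_{K,b}=B_{K+3/2,\,b+1/2}$.
* (b) $SB_{K,K-1}=B_{K,K}$.
* (c) $SB_{K,b+1}=B_{K,b}+xq^{b/2}B_{K,-b}$.
* (d) *If $K>0$, the series $E^{-1}B_{K,b}$ converges absolutely at $x=\sigma=\pm1$, with value $Q(q^K,\sigma q^{b/2})/(q)_\infty$.*

*Proof.* By (4),

$$
E^{-1}B_{K,b}=\sum_{i,j\ge0}\frac{f_{K,b}(i-j)\,q^{ij}x^{i+j}}{(q)_i(q)_j}.\tag{6}
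$$

Since $f_{K,b}(i-j)q^{ij}=f_{K-3/2,\,b-1/2}(i-j)\,q^{(i+j)^2/4}$, this proves (a).

By (5), the sum (6) converges absolutely at $x=\sigma$, with value $\sum_d\sigma^df_{K,b}(d)/(q)_\infty$. The terms $d=3j$ and $d=-3j-1$ give the quintuple product series. This proves (d).

For (b), use $(1-q^i)/(q)_i=1/(q)_{i-1}$ to get

$$
B_{K,K}-SB_{K,K-1}=\sum_{i,j}\frac{f_{K,K}(i-j)(1-q^i)x^{i+j}}{(q)_i(q)_j}=x\sum_{i,j}\frac{f_{K,K}(1+i-j)\,x^{i+j}}{(q)_i(q)_j}.
$$

The function $f_{K,K}(1+d)=\varepsilon(1+d)q^{K(d^2-1)/6}$ is odd in $d$. So the last sum vanishes, by exchanging $i$ and $j$.

Similarly,

$$
B_{K,b}-SB_{K,b+1}=\sum_{i,j}\frac{f_{K,b}(i-j)(1-q^j)x^{i+j}}{(q)_i(q)_j}=x\sum_{i,j}\frac{f_{K,b}(i-j-1)\,x^{i+j}}{(q)_i(q)_j}.
$$

Now (c) follows from $f_{K,b}(-1-d)=-q^{b/2}f_{K,-b}(d)$ with $d=j-i$. ∎

The following initial values are generating-function forms of classical Bailey pairs. We include a short proof.

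**Lemma 5.**

$$
B_{0,0}=\frac{(x)_\infty}{(x^3;q^3)_\infty},\quad B_{1,0}=\frac1{(-x)_\infty},\quad B_{2,0}=\frac{(x)_\infty}{(x^2)_\infty},\quad B_{2,1}=\frac{(xq^{1/2})_\infty}{(x^2)_\infty}.
$$

*Hence $B_{e,0}=\sum Wx^{L_1}$ for $e=0,1,2$. For $e=2$ we also have $B_{2,1}=\sum Wq^{L_0/2}x^{L_1}$.*

*Proof.* Let $\omega=\exp(2\pi\sqrt{-1}/3)$. Then $\varepsilon(d)+\varepsilon(-d)=\omega^d+\omega^{-d}$. Symmetrizing in $i$ and $j$ gives $B_{0,0}=1/(\omega x,\omega^{-1}x;q)_\infty$, which is the first formula.

By (b) and (c), $S^2B_{1,0}=SB_{1,1}=(1+x)B_{1,0}$. This equation and the constant term determine $B_{1,0}=1/(-x)_\infty$.

Put $A=B_{1/2,-1/2}=\sum c_Lx^L$. By (b), $SA=B_{1/2,1/2}$. By (c), $S^2A=A+xq^{-1/4}SA$. Thus

$$
(1-q^L)c_L=-q^{(L-1)/2-1/4}c_{L-1},\qquad\text{so}\qquad c_L=\frac{(-1)^Lq^{L^2/4-L/2}}{(q)_L}.
$$

By (a), $B_{2,1}=EGSA=E\,(xq^{1/2})_\infty$. By (c), $B_{2,0}=(1+x)^{-1}SB_{2,1}=(x)_\infty/(x^2)_\infty$.

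The last assertions follow from Euler's identities. ∎

Now let $K=3n+e$ and $b$ be as in Theorem 1. We build $B_{K,b}$ from an initial series using $2n$ operators $G$.

**The case $b\le n$.** By (a), the operator $T=EGEG$ sends $B_{\kappa,\beta}$ to $B_{\kappa+3,\beta+1}$. Since $SE=(1-x^2)ES$, we have

$$
U:=(1-x)\,ESGEG=(1+x)^{-1}ST.
$$

By (c) with $b=0$, the operator $U$ sends $B_{\kappa,0}$ to $B_{\kappa+3,0}$. Therefore

$$
B_{K,b}=T^{\,b}\,U^{h}B_{e,0}.\tag{7}
$$

**The case $b>n$.** Call $\kappa-\beta$ the *gap* of $B_{\kappa,\beta}$. By (a), $EG$ raises the gap by 1. By (b), $S$ changes gap 1 to gap 0.

Let $D_1=B_{0,0},\,B_{1,0},\,B_{2,1}$ for $e=0,1,2$, respectively. For $1\le i\le2n$ set

$$
D_{i+1}=\begin{cases}EGS\,D_i&\text{if }2-e\le i\le t+1-e,\\ EG\,D_i&\text{otherwise.}\end{cases}\tag{8}
$$

Here $t+1-e\le2n$, because $b<K$. If $e=0$ then $D_2$ has gap 1, and otherwise $D_1$ has gap 1. So $S$ is applied only to series of gap 1, and $D_{t+2-e}$ has gap 1. Hence $D_{2n+1}$ has first index $e+3n=K$ and gap $2n+e-t=K-b$. That is, $D_{2n+1}=B_{K,b}$.

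**Expansion.** Suppose $b\ge1$. The leftmost operator in (7) or (8) is then $E$, and removing it leaves $E^{-1}B_{K,b}$. Expand the initial series by Lemma 5. Expand each remaining factor $E$ or $1-x$ by

$$
\frac1{(x^2)_\infty}=\sum_{m\ge0}\frac{x^{2m}}{(q)_m},\qquad 1-x=\frac{(x)_\infty}{(xq)_\infty}=\sum_{y,z\ge0}\frac{(-1)^yq^{\binom y2+z}x^{y+z}}{(q)_y(q)_z}.
$$

The $i$-th operator $G$ from the right acts on a monomial of degree $L_i$ and contributes $q^{L_i^2/4}$. An operator $S$ next to it contributes $q^{L_i/2}$. Together with the factor $q^{L_0/2}$ from $B_{2,1}$, when that series is used, these linear contributions multiply to $q^{R/2}$.

So $E^{-1}B_{K,b}$ is the sum defining $F^\sigma_{K,b}$, with $x$ in place of $\sigma$. This sum converges absolutely at $x=\pm1$, because every variable occurs in $L_{2n}$ with a positive coefficient. Part (d) now gives the first identity of the theorem.

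If $b=0$, then $E^{-1}B_{K,0}=(1-x)\,SGEG\,U^{n-1}B_{e,0}$. Leave the first factor $1-x$ unexpanded and set $x=-1$. This gives $2F^-_{K,0}=Q(q^K,-1)/(q)_\infty$. Since $Q(X,-1)=2(X;X)_\infty$, the second identity follows.

**Form of the series.** The term $L_{2n}^2/4$ contains every quadratic monomial with a positive coefficient. All other quadratic terms in the exponent have non-negative coefficients. So all $a_{ij}>0$.

It remains to check integrality. Since $L_{2j}\equiv L_{2j-1}\pmod 2$, we have

$$
(L_{2j-1}^2+L_{2j}^2)/4\equiv L_{2j}/2\pmod{\mathbb Z}.
$$

The $L_i$ with $i>2h$ all have the same parity, and so does $L_0$ whenever it occurs in $R$. Hence, modulo $\mathbb Z$, the exponent of $q$ is congruent to $(n-h+t)L_{2n}/2=bL_{2n}/2$. It is therefore an integer when $b$ is even, and it is always an integer after $q\mapsto q^2$.

This proves part 1. Part 2 follows from the product formulas given by Lepowsky's numerator formula (see [TT3, §1.2] and [TT1, §6]). The principal character of $\Lambda'_b$ is $Q(q^{2l+2},-q^b)/(q^2;q^2)_\infty$ for $b\ge1$, and $(q^{2l+2};q^{2l+2})_\infty/(q^2;q^2)_\infty$ for $b=0$. ∎

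## 3. Proof of Theorem 2

Put $a=q$ and $p=q^3$.

**Step 1: a bilateral form.** For $\alpha\in\{a,a/p\}$, a function $g$ on $\mathbb Z$, and $N\in\mathbb Z\cup\{\infty\}$, define

$$
(\mathcal T_\alpha g)(N)=\sum_{M\in\mathbb Z,\ M\le N}\frac{\alpha^Mp^{M^2}}{(p;p)_{N-M}}\,g(M).
$$

Let $g_y(N)=(yp^N;p)_\infty$ and $I(y)=(\mathcal T_{a/p}^{\,s}\mathcal T_a^{\,k-s}g_y)(\infty)$. Explicitly,

$$
I(y)=\frac1{(p;p)_\infty}\sum_{\substack{N_1\ge\dots\ge N_k\\ N_i\in\mathbb Z}}\frac{q^{\sum_i(3N_i^2+N_i)-3(N_1+\dots+N_s)}\,(yp^{N_k};p)_\infty}{(p;p)_{N_1-N_2}\cdots(p;p)_{N_{k-1}-N_k}}.
$$

Expand $1/(p;p)_\infty$ by (5) in base $p$, as a sum over $n_k-v=N_k$, and put $n_i=N_i-N_{i+1}$ for $i<k$. Then $I(0)$ is the right side of (2). By Euler's identity, $I(-q^2)$ is the right side of (3).

The quadratic parts of these two series, divided by 3, are

$$
\sum_{i<k}N_i^2+n_k^2-n_kv+v^2\qquad\text{and}\qquad\sum_{i<k}N_i^2+\tfrac12\big((N_k+m)^2+n_k^2+v^2\big).
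$$

Both are positive definite, which also justifies the rearrangements.

**Step 2: eigenfunctions.** For $j\in\mathbb Z$ put

$$
\psi_{\alpha,j}(N)=(p^{N-j+1},\alpha p^{N+j+1};p)_\infty,\qquad \psi_{\alpha,j}(\infty)=1.
$$

This function vanishes for $N<j$. We claim that

$$
\mathcal T_\alpha\psi_{\alpha,j}=\alpha^jp^{j^2}\psi_{\alpha,j},\tag{9}
$$

$$
(1-ap^{2j})\,\psi_{a,j}=\psi_{a/p,\,j}-ap^{2j}\,\psi_{a/p,\,j+1}.\tag{10}
$$

With $A=\alpha p^{2j}$ and $r=N-j\ge0$, equation (9) says

$$
\sum_{i=0}^r\frac{A^ip^{i^2}}{(p;p)_{r-i}(p;p)_i(Ap;p)_i}=\frac1{(p;p)_r(Ap;p)_r}.
$$

For $A=1,p,p^2,\dots$ this is (4). Both sides are rational in $A$, so it holds in general. The case $N=\infty$ follows by dominated convergence.

For (10), note that

$$
\psi_{a/p,\,j}(N)=(1-ap^{N+j})\,\psi_{a,j}(N),\qquad \psi_{a/p,\,j+1}(N)=(1-p^{N-j})\,\psi_{a,j}(N).
$$

Now apply (9) with $\alpha=a$, then (10), then (9) with $\alpha=a/p$. This gives

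$$
\begin{aligned}
(1-ap^{2j})\,(\mathcal T_{a/p}^{\,s}\mathcal T_a^{\,k-s}\psi_{a,j})(\infty)
&=(a^jp^{j^2})^{k-s}\Big((a^jp^{j^2-j})^s-ap^{2j}(a^{j+1}p^{j^2+j})^s\Big)\\
&=q^{k(3j^2+j)-3sj}\,\big(1-q^{(6j+1)(s+1)}\big).
\end{aligned}\tag{11}
$$

**Step 3: expanding $g_y$.** Bailey's ${}_6\psi_6$ sum [GR, (II.33)], with two parameters sent to infinity, states that

$$
\sum_{j\in\mathbb Z}(1-ap^{2j})\frac{(c,d;p)_j}{(ap/c,ap/d;p)_j}\Big(\frac{a^2}{cd}\Big)^jp^{j^2}=\frac{(p,a,p/a,ap/(cd);p)_\infty}{(p/c,p/d,ap/c,ap/d;p)_\infty}.
$$

Put $c=ap/y$, $d=ap/y'$ and $\varphi_j(y)=(yp^j,yp^{-j}/a;p)_\infty$. Then

$$
\frac{(c;p)_j\,c^{-j}}{(y;p)_j}=(-1)^jp^{\binom j2}\frac{\varphi_j(y)}{\varphi_0(y)},
$$

and $(p,a,p/a;p)_\infty=(q)_\infty$. So the identity becomes

$$
\sum_{j\in\mathbb Z}(1-ap^{2j})\,q^{6j^2-j}\,\varphi_j(y)\,\varphi_j(y')=(q)_\infty\,(yy'/(ap);p)_\infty.
$$

The left side converges locally uniformly, so this holds for all $y,y'\in\mathbb C$. Taking $y'=ap^{N+1}$ gives

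$$
(q)_\infty\,g_y(N)=\sum_{j\in\mathbb Z}q^{6j^2-j}\,\varphi_j(y)\,(1-ap^{2j})\,\psi_{a,j}(N).\tag{12}
$$

We have $\varphi_j(0)=1$ and $\varphi_j(-q^2)=q^{-(3j^2+j)/2}(-q,-q^2;q^3)_\infty$. Hence

$$
q^{6j^2-j}\varphi_j(y)=\gamma\, q^{\kappa(3j^2+j)/2-3j},
$$

where $(\kappa,\gamma)=(4,1)$ for $y=0$, and $(\kappa,\gamma)=(3,(-q,-q^2;q^3)_\infty)$ for $y=-q^2$.

**Step 4: summation.** Insert (12) into $I(y)$. We have the bound

$$
|\psi_{a,j}(N)|\le p^{-(N+j)^2/2-O(1+|N+j|)}.
$$

So the terms of the resulting sum over $j,N_1,\dots,N_k$ are bounded by powers of $p$ whose exponent, up to terms of linear growth, is

$$
\sum_{i\le k}N_i^2+\tfrac32j^2-\tfrac12(N_k+j)^2=\sum_{i<k}N_i^2+\tfrac12(N_k-j)^2+\tfrac12j^2.
$$

This is positive definite, so we may sum over the $N_i$ first. By (11),

$$
(q)_\infty I(y)=\gamma\sum_{j\in\mathbb Z}q^{(2k+\kappa)(3j^2+j)/2}\big(q^{-3j(s+1)}-q^{(3j+1)(s+1)}\big)=\gamma\,Q(q^{2k+\kappa},q^{s+1}).
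$$

For $y=0$ this is (2). For $y=-q^2$ it is (3), because $(-q,-q^2;q^3)_\infty=1/(q,q^5;q^6)_\infty$. ∎

## 4. Proof of Theorem 3

Let $A=(a_{ij})$ be the symmetric matrix of an AG series (1), so that the quadratic part of its exponent is $\frac12n^{\mathsf T}An$. Call the series *admissible* if it is sign-free and $\xi^{\mathsf T}A\xi>0$ for every nonzero $\xi\in\mathbb R_{\ge0}^m$. Admissible series converge, and a product of admissible series is admissible.

**Lemma 6.** *Every admissible series equals a strict, sign-free AG series.*

*Proof.* All terms are positive, so all rearrangements below are allowed.

*A common base.* Let $C$ be a common multiple of the $C_i$. If $C=cg$, then $(x;q^c)_\infty=\prod_{i=0}^{g-1}(xq^{ci};q^C)_\infty$. Hence

$$
\frac1{(q^c;q^c)_n}=\sum_{\nu_0+\dots+\nu_{g-1}=n}\ \prod_{i=0}^{g-1}\frac{q^{ci\nu_i}}{(q^C;q^C)_{\nu_i}}.
$$

Substituting this preserves admissibility. So we may assume that all $C_i$ equal $C$. From now on $A$ denotes the $m\times m$ matrix of this starting series, and $a_{ij}$ denotes an entry of the current matrix.

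*Linking.* Suppose $i\ne j$ and $a_{ij}\le0$. Apply (4) in base $q^C$ to the $i$-th and $j$-th denominators. This introduces a new variable $n_*$. In the exponent it replaces $(n_i,n_j)$ by $(n_i+n_*,\,n_j+n_*)$ and adds $Cn_in_j$.

The result is a sign-free AG series with the same value. In terms of the old entries, its new entries are

$$
a_{*r}=a_{ir}+a_{jr}\quad\text{for every old index } r,\qquad a_{**}=a_{ii}+a_{jj}+2a_{ij}.
$$

The entry $a_{ij}=a_{ji}$ increases by $C$, and all other entries are unchanged. We repeat this step as long as some off-diagonal entry is non-positive.

*Termination.* Attach a nonzero vector $\alpha_i\in\mathbb Z^m_{\ge0}$ to each variable. The original variables get the unit vectors, and a new variable gets $\alpha_*=\alpha_i+\alpha_j$. Let $w$ be the linear form whose value on the $i$-th unit vector is $A_{ii}$. By induction, at every stage and for all $i,j$,

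$$
a_{ij}\ge\alpha_i^{\mathsf T}A\,\alpha_j,\qquad a_{ii}\le w(\alpha_i).\tag{13}
$$

The second inequality is preserved because we link only pairs with $a_{ij}\le0$.

Let $|\alpha|$ be the sum of the coordinates of $\alpha$, and call it the *height*. By admissibility and compactness, there is $\delta>0$ with $\alpha^{\mathsf T}A\alpha\ge\delta|\alpha|^2$ on $\mathbb R^m_{\ge0}$. So (13) gives

$$
\delta|\alpha_i|^2\le a_{ii}\le|\alpha_i|\max_rA_{rr}.
$$

Thus the heights are bounded, and all diagonal entries are positive.

A given pair of variables is linked only finitely often, since its entry rises by $C$ each time and never falls. Each new variable comes from a pair of variables of smaller height. By induction on the height, only finitely many variables of each height are ever created. Since the heights are bounded and every step creates a variable, the process stops. At that point all $a_{ij}$ are positive. ∎

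It remains to write $\chi_{\ell,s}$ as an admissible series. For odd $\ell\ge3$ this is (2).

Let $\ell\ge2$ be even, and put $K=\ell+3$ and $r=s+1$. Then $K\ge5$ is odd and $1\le r<K/2$.

We use the Andrews–Gordon–Bressoud identities [Si, §3.2]. For $k\ge2$, $1\le i\le k$, $\eta\in\{0,1\}$ and $J_c=j_c+\dots+j_{k-1}$, they state that

$$
\sum_{j_1,\dots,j_{k-1}\ge0}\frac{q^{J_1^2+\dots+J_{k-1}^2+J_i+\dots+J_{k-1}}}{(q)_{j_1}\cdots(q)_{j_{k-2}}(q^{2-\eta};q^{2-\eta})_{j_{k-1}}}=\frac{(q^i,q^{2k+\eta-i},q^{2k+\eta};q^{2k+\eta})_\infty}{(q)_\infty}.\tag{14}
$$

These series are admissible. So is Euler's series for $(-q^c;q^M)_\infty$, for any positive integers $c$ and $M$.

*Suppose $K\ne3r$.* Write $\theta(Z;X)=(Z,X/Z;X)_\infty$. We have

$$
\theta(Z;X)\,\theta(-Z;X)=\theta(Z^2;X^2),\qquad \theta(Z^2;X^2)\,\theta(XZ^2;X^2)=\theta(Z^2;X).
$$

Therefore

$$
Q(X,Z)=\frac{(X;X)_\infty\,\theta(Z^2;X)}{\theta(-Z;X)}=\frac{(X^2;X^2)_\infty\,\theta(Z^4;X^2)}{(-X;X)_\infty\,\theta(-Z;X)\,\theta(-Z^2;X)}.
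$$

The numbers $r,\,2r,\,K-r,\,K-2r$ are distinct and lie in $[1,K-1]$. Using $1/(q)_\infty=(-q)_\infty/(q^2;q^2)_\infty$, we obtain

$$
\chi_{\ell,s}=\frac{(q^{4r},q^{2K-4r},q^{2K};q^{2K})_\infty}{(q^2;q^2)_\infty}\prod_{\substack{1\le c<K\\ c\ne r,\,2r,\,K-r,\,K-2r}}(-q^c;q^K)_\infty.
$$

The first factor is (14) in base $q^2$, with $\eta=1$, $k=(K-1)/2$ and $i=\min(2r,K-2r)$. So $\chi_{\ell,s}$ is a product of admissible series.

*Suppose $K=3r$.* Then $r\ge3$. Since

$$
Q(Z^3,Z)=(Z;Z)_\infty(Z,Z^5;Z^6)_\infty=(Z,Z,Z^2;Z^2)_\infty(-Z^3;Z^3)_\infty,
$$

we have

$$
\chi_{\ell,s}=\frac{(q^r,q^r,q^{2r};q^{2r})_\infty}{(q)_\infty}\,(-q^{3r};q^{3r})_\infty.
$$

The first factor is (14) with $\eta=0$ and $k=i=r$. So this is again a product of admissible series.

In every case Lemma 6 applies, and Theorem 3 follows. ∎
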